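# Computability of minimum numbers in Nielsen coincidence theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can one calculate the minimum number $MCC(f_1,f_2)$ of coincidence components of two maps $M^m\to N^n$, or at least decide whether it vanishes? We answer this for every closed target of dimension $n\ge3$. An algorithm exists precisely if $N$ is simply connected with singly generated rational cohomology, or $N$ is even-dimensional and doubly covered by a simply connected rational homology sphere. For all other targets the problem is undecidable, even when Koschorke's Nielsen numbers vanish. (For odd-dimensional quotients of rational homology spheres this uses the recent solution of Hilbert's tenth problem over $\mathbb Q$.) We also show that undecidability occurs as soon as one leaves the range $m<2n-2$ of Koschorke's Wecken theorem. For every $m\ge 2n-2$ no algorithm estimates $MCC$ up to a bounded error.

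## 1. Introduction and statement of results

Let $M$ and $N$ be closed connected smooth manifolds of dimensions $m$ and $n$, where $n\ge3$. For maps $f_1,f_2:M\to N$, let $MCC(f_1,f_2)$ be the least number of path components of $\{x\mid f_1'(x)=f_2'(x)\}$, taken over all $f_1'\sim f_1$ and $f_2'\sim f_2$. The pair is called *loose* if this number is zero. Koschorke [K1], [K2] used stable and nonstable normal bordism to define Nielsen numbers satisfying
$$N(f_1,f_2)\le N^\#(f_1,f_2)\le MCC(f_1,f_2).\tag{1.1}$$
Building on Hatcher and Quinn [HQ], he proved that equality holds when $m<2n-2$ ([K1], 1.10). Outside this range both inequalities can be strict ([K1], [K3]), and he observed that sharper invariants seem very hard to handle ([K1], 1.19). So the problem of determining $MCC$ has remained open in the following basic form.

**Question.** For which targets, and in which dimensions, is there an algorithm which calculates $MCC(f_1,f_2)$, or at least recognizes loose pairs?

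Here $N$ is fixed and triangulated. The input is a triangulation of $M$ together with simplicial maps.

**Definition 1.2.** We call $N$ *tame* if either

1. $N$ is simply connected and the algebra $H^*(N;\mathbb Q)$ is generated by one element; or
2. $n$ is even, $\pi_1(N)\cong\mathbb Z_2$, and the universal cover $\widetilde N$ is a rational homology sphere.

**Theorem 1.3.** *For a closed connected manifold $N$ of dimension $n\ge3$ the following are equivalent:*

(i) *an algorithm calculates $MCC(f_1,f_2)$ for all $M$ and all $f_1,f_2:M\to N$;*

(ii) *an algorithm decides whether such a pair is loose;*

(iii) *an algorithm decides whether a map $f:M\to N$ is homotopic to a map which is not onto;*

(iv) *$N$ is tame.*

*If $N$ is not tame, then* (iii) *fails in each fixed dimension $m\ge5n-5$, even for maps with $N^\#(f,*)=0$ and $\pi_1(M)\cong\pi_1(N)$. In particular, the Wecken property $MCC=N^\#$ fails for every target which is not tame.*

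Undecidability is deduced from the classical negative solution of Hilbert's tenth problem [Mat], with one exception. Call $N$ *exceptional* if $n$ is odd, $\pi_1(N)\neq0$, and $\widetilde N$ is a closed rational homology sphere. For these targets we show that an algorithm as in (iii) would decide whether a polynomial with integer coefficients has a rational zero. According to the recent preprint [O], no such algorithm exists. Nothing else below depends on [O].

Our second result locates the dimension in which the difficulty begins.

**Theorem 1.4.** *Let $n\ge3$, $m\ge2n-2$ and $k\ge1$, and let $\mathcal E\subset\mathbb N$ be recursively enumerable. There exist manifolds $M^m$ and $N^n$, a map $f_2:M\to N$, and a computable sequence of maps $f_{1,t}:M\to N$, $t\in\mathbb N$, such that $N^\#(f_{1,t},f_2)=0$ for all $t$, while*
$$MCC(f_{1,t},f_2)=0\ \text{ if } t\in\mathcal E,\qquad MCC(f_{1,t},f_2)\ge k\ \text{ if } t\notin\mathcal E.$$
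*Here $N$ is a connected sum of tori. If $m=2n-2$, then $M$ is a connected sum of copies of $S^{n-1}\times S^{n-1}$.*

Taking $\mathcal E$ to be undecidable, we see that no computable refinement of the Nielsen number can extend the Wecken theorem by even one dimension.

**Corollary 1.5.** *Fix $m$ and $n\ge3$, and consider all pairs of maps $M^m\to N^n$ with Nielsen number zero. If $m<2n-2$, all of them are loose ([K1], 1.10). If $m\ge2n-2$, no algorithm recognizes the loose ones, and no algorithm calculates $MCC$ up to a bounded additive error.*

**Example I: projective spaces.** $MCC$ is computable for maps into spheres, complex and quaternionic projective spaces, the Cayley plane, and $\mathbb RP^{2k}$. The spaces $\mathbb RP^{2k+1}$ are exceptional, so for them it is not.

**Example II: products.** Looseness is undecidable for maps into any product of two closed manifolds of positive dimensions, for instance $S^2\times S^2$ or $T^3$.

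**Example III: $n=3$.** Only homotopy spheres are tame. Moreover, looseness is undecidable for maps from one fixed connected sum of copies of $S^2\times S^2$ into one fixed closed 3-manifold.

**Remark 1.6.** The idea of encoding quadratic equations by Whitehead products is due to Čadek, Krčál, Matoušek, Vokřínek and Wagner [CKMVW], who showed that extension problems are undecidable. Manin and Weinberger [MW] applied such methods to immersions and embeddings. Algorithms are known for lifting problems in the stable range [CKV], for targets or fibres whose nonstable homotopy groups are finite [V], and for extension problems into rational H-spaces [Man]. In §3 we use multiplication maps as in [V] and [Man], together with finite approximations in the spirit of Sullivan [S].

A coincidence problem prescribes no boundary values, and its answer differs from that of the extension problem. The extension problem is undecidable for $S^4$ and decidable for $S^3\times S^3$. For looseness it is the other way round.

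**Remark 1.7.** We do not treat surfaces as targets. Nor do we determine, for each individual $N$, the least $m$ for which looseness is undecidable.

**Convention.** $[\ ,\ ]$ denotes the Whitehead product, $\Delta\subset N\times N$ is the diagonal, and $*$ stands for a point of $N$ or the corresponding constant map. Fibres and pullbacks are meant in the homotopy sense.

## 2. Cells which the Nielsen numbers do not detect

Let $F$ be the fibre of $N\times N-\Delta\subset N\times N$. The second projection $N\times N-\Delta\to N$ is a fibre bundle [FN]. Hence $F$ is also the fibre of $N-\{*\}\subset N$, and it is $(n-2)$-connected. For the same reason, $(f,*)$ is loose if and only if $f$ can be deformed into $N-\{*\}$.

If $(f_1,f_2)$ is transverse to $\Delta$, its *coincidence data* consist of the coincidence manifold $C\subset M$, the isomorphism of its normal bundle with $f_1^*TN|C$, and the constant paths from $f_1(x)$ to $f_2(x)$, $x\in C$. About $N^\#$ we need only that it is a homotopy invariant which vanishes when these data are nullbordant in $M\times I$ ([K2], §2).

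Call a map $\chi:(D^d,S^{d-1})\to(N\times N,N\times N-\Delta)$ *negligible* if its class in $\pi_d(N\times N,N\times N-\Delta)\cong\pi_{d-1}(F)$ is a sum of Whitehead products.

**Lemma 2.1.** *Let the finite complex $X$ arise from a subcomplex $A$ by attaching cells to $A$. Suppose that $\phi:(X,A)\to(N\times N,N\times N-\Delta)$ is negligible on each of these cells. Then $N^\#(\phi\circ\nu)=0$ for every map $\nu:M\to X$.*

*Proof.* Let $\mathcal P\to N\times N$ be the fibration of based paths. Its part over $N\times N-\Delta$ is $F$. Its part over $\Delta$ is equivalent to the loop space $\Omega N$, and the pullback of $TN$ to the contractible space $\mathcal P$ is trivial. Thus the cofibre $\Sigma F$ of $F\subset\mathcal P$ is the Thom space $S^n\wedge\Omega N_+$.

On each cell, $\phi$ lifts to a map $(D^d,S^{d-1})\to(\mathcal P,F)$. By the Pontryagin–Thom construction, the coincidence data in this cell correspond to the image of the lift under
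$$\pi_{d-1}(F)\cong\pi_d(\mathcal P,F)\longrightarrow\pi_d(\Sigma F)$$
(compare [K2], 2.11). This is the suspension homomorphism, which annihilates Whitehead products. So the data bound in $\mathring D^d\times I$. Make $\nu$ transverse to these nullbordisms and take their inverse images in $M\times I$. ∎

**Lemma 2.2.** *Let $(Z,Z_0)$ be a pair of connected spaces such that $\pi_*(Z_0)\to\pi_*(Z)$ is onto, with kernel $\mathfrak k$. Let $\chi:(D^d,S^{d-1})\to(Z,Z_0)$, $d\ge3$, have boundary $w\in\pi_{d-1}(Z_0)$.*

(i) *If $w=0$, then $\chi$ can be deformed into $Z_0$ relative to $S^{d-1}$.*

(ii) *If $w$ is a sum of Whitehead products of elements of $\mathfrak k$ of degrees at least 2, then $\kappa\circ\chi$ is negligible for every $\kappa:(Z,Z_0)\to(N\times N,N\times N-\Delta)$.*

*Proof.* The homotopy groups of the fibre of $Z_0\subset Z$ map isomorphically onto $\mathfrak k$, and the class of $\chi$ maps to $w$. Both claims follow, the second by naturality of Whitehead products. ∎

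## 3. Tame targets

In this section we prove the implication (iv) $\Rightarrow$ (i) of Theorem 1.3.

**Proposition 3.1.** *Let $Y$ be a subcomplex of a finite connected simplicial complex $B$ with finite fundamental group. Assume that the fibre $F$ of $Y\subset B$ is simply connected and that, for some $t\ge3$,*

(a) *$\pi_j(F)$ is finite for $j>t$;*

(b) *the Hurewicz map $\pi_j(F)\otimes\mathbb Q\to H_j(F;\mathbb Q)$ is bijective for $2\le j<t$ and injective for $j=t$.*

*Then an algorithm decides whether a simplicial map $f:X\to B$, with $X$ finite, can be deformed into $Y$.*

Call a fibration *small* if its fibre is simply connected and has finite homotopy groups. The point is that small fibrations detect every failure.

**Lemma 3.2.** *If $f$ cannot be deformed into $Y$, then $Y\subset B$ factors through a small fibration $E\to B$ to which $f$ does not lift.*

*Proof.* **Step 1: a linear approximation.** Replace $Y\to B$ by a simplicial bundle with fibre $F$, whose structure group $\Gamma$ is Kan's loop group of $B$ (cf. [May]). The homotopy and homology groups of $F$ are finitely generated. Since $\pi_1(B)$ is finite, the Hurewicz image in $H_t(F;\mathbb Q)$ has an invariant complement. Let $R\subset H_t(F;\mathbb Z)$ be its inverse image.

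Let $A$ be the free simplicial abelian group on the unreduced suspension of $F$, modulo the south pole. Then $\pi_{j+1}(A)=\widetilde H_j(F)$. Let $A'\subset A$ consist of the simplices whose faces of dimension at most $t$ vanish and whose $(t+1)$-faces represent elements of $R$. Put $K=A/A'$. Then $\pi_{j+1}(K)$ equals $\widetilde H_j(F)$ for $j<t$, equals $H_t(F)/R$ for $j=t$, and vanishes for $j>t$.

The group $\Gamma$ acts on $K$ and fixes the north pole. After geometric realization we obtain a bundle $\mathcal K\to B$ of abelian groups, with 2-connected fibre $K$ and a section $e$. Using paths which lie in a single fibre, define
$$L=\{\text{paths from }0\text{ to }e\},\qquad L_q=\{(z,\omega)\mid z\in\mathcal K,\ \omega\text{ a path from }qz\text{ to }e\},\quad q\ge1.$$
There are compatible maps $L\to L_{qc}\to L_q$, given by $\omega\mapsto(0,\omega)$ and $(z,\omega)\mapsto(cz,\omega)$.

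The fibration $L_q\to B$ is small, since its fibre is that of $q:K\to K$. The suspension coordinate defines a map $Y\to L$ over $B$. On the homotopy groups of the fibres it induces the Hurewicz map followed by the projection to $\pi_{*+1}(K)$. By (a), (b) and the choice of $R$, the map $Y\to L$ is small too.

**Step 2: finite coefficients.** Let $E\to L_q$ be small, and let $E_c$ and $E_\infty$ be its pullbacks to $L_{qc}$ and $L$. We claim that
$$\varinjlim_c H^*(E_c;\mathcal A)\cong H^*(E_\infty;\mathcal A)\tag{3.3}$$
for every local system $\mathcal A$ of finite abelian groups on $E$. The limit is taken with respect to divisibility.

The map $L\to L_{qc}$ is the pullback of the zero section of $\mathcal K$ along $z$. So $E_\infty\to E_c$ has the simply connected fibre $\Omega K$, and passing from $cc'$ to $c$ induces multiplication by $c'$ on this fibre. By the Serre spectral sequence it suffices to show that, for each $j>0$, multiplication by a suitable $c'$ induces zero on $H^j(\Omega K;\mathcal A)$ (compare [Man], §3).

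With coefficients $\mathbb F_p$, the induced map is the $c'$-th convolution power of the identity of a connected Hopf algebra. Write $\mathrm{id}=1+J$ in the convolution algebra, where $J$ vanishes in degree zero. Then $(1+J)^{p^a}=1+J^{p^a}$ vanishes in degrees $0<j<p^a$. For general finite coefficients, use a composition series and compose the resulting multiplications. This proves (3.3).

**Step 3: descent.** Each stage $Y_j\to L$ of the Moore–Postnikov tower of $Y\to L$ is the pullback of a small fibration $E\to L_q$, for some $q$. This is clear for $Y_1=L$. Suppose that $Y_{j-1}=E_\infty$. Then $Y_j\to Y_{j-1}$ is classified by a class in $H^{j+1}(E_\infty;\mathcal A)$ with $\mathcal A$ finite. The local system comes from $E$, since $\pi_1(E_\infty)=\pi_1(E)$. By (3.3), the class comes from some $E_c$. The fibration over $E_c$ which it classifies completes the induction.

**Step 4: approximation of lifts.** Given $q$, there is a $c$ such that every lift of $f$ to $L_q$ which comes from $L_{qc}$ also comes from $L$, up to homotopy.

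Indeed, the vertical homotopy classes of lifts of $f$ to $\mathcal K$ form a finitely generated abelian group $H$. A lift $(z,\omega)$ to $L_{qc}$ satisfies $qc[z]=[e\circ f]$, and its image in $L_q$ comes from $L$ if $c[z]=0$. If $[e\circ f]\ne0$, choose $c$ with $[e\circ f]\notin qcH$; then there are no lifts to $L_{qc}$. If $[e\circ f]=0$, then $[z]$ has finite order, and we let $c$ be the exponent of the torsion subgroup of $H$.

Now take $j\ge\dim X$. By obstruction theory, $f$ does not lift to $Y_j$. Write $Y_j=E_\infty$ as in Step 3, and choose $c$ as in Step 4. The fibration $E_c\to B$ is small, and $Y$ maps to it over $B$. A lift of $f$ to $E_c$ would yield a lift to $E\times_{L_q}L=Y_j$, which does not exist. ∎

*Proof of Proposition 3.1.* After barycentric subdivision we may regard $f$ as a map of simplicial sets. Put $d=\dim X$. A *witness* is a factorization $Y\to E\to B$ of the inclusion through a finite simplicial set, such that

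- $E\to B$ has the lifting property for all horns $\Lambda^j_i\subset\Delta^j$ with $j\le d+1$, and
- $f$ has no simplicial lift to $E$.

These conditions can be checked in finitely many steps.

If a witness exists, then $f$ cannot be deformed into $Y$. For we can enlarge $E\to B$ to a Kan fibration by attaching fillers only for horns with $j\ge d+2$. This does not change the $d$-skeleton. A deformation into $Y$ would give a simplicial lift to this Kan fibration, and hence to $E$.

Conversely, suppose that $f$ cannot be deformed into $Y$. Represent the small fibration of Lemma 3.2 by a minimal Kan fibration. Its total space has finitely many simplices in each dimension, so a sufficiently high skeleton is a witness.

The algorithm searches simultaneously for a witness and for a simplicial deformation of $f$ into $Y$, defined on a subdivision of $X\times I$. Exactly one of the two searches succeeds. ∎

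*Proof of Theorem 1.3, (iv) $\Rightarrow$ (i).* Let $N$ be tame. We check (a) and (b), with $t=2n-2$, for the fibre $F$ of §2. Since $F$ is $(n-2)$-connected, the rational Hurewicz map is bijective for $2\le j\le2n-4$ and onto for $j=2n-3$. So it suffices to verify (a) and injectivity.

Suppose that $\widetilde N$ is a rational homology sphere. The preimage of $N-\{*\}$ in $\widetilde N$ is rationally contractible, or rationally $S^{n-1}$ with $n$ even, and its inclusion is rationally trivial. Hence $F$ is rationally $\Omega S^n$ or $S^{n-1}\times\Omega S^n$. In both cases it is a product of rational Eilenberg–MacLane spaces of degrees at most $2n-2$, as required.

Otherwise $N$ is simply connected and $H^*(N;\mathbb Q)=\mathbb Q[x]/(x^{k+1})$, where $k\ge2$, the degree $d$ of $x$ is even, and $n=kd$. The rational homotopy of $N$ lies in degrees $d$ and $n+d-1$. That of $N-\{*\}$ lies in degrees $d$ and $n-1$. So $\pi_j(F)$ is finite for $j>n+d-2$, and $n+d-2\le2n-4$. Again (a) and (b) hold.

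Apply Proposition 3.1 to $B=N\times N$ and the complement $Y$ of an open regular neighbourhood of $\Delta$. It follows that looseness is decidable.

Since $n\ne2$, a homotopy makes all Nielsen classes path connected while keeping the empty ones empty ([K1], 4.7). Thus $MCC$ is the least number of nonempty Nielsen classes. There is at most one class unless $\pi_1(N)=\mathbb Z_2$ and $f_{1*}=f_{2*}$ on $\pi_1(M)$. The latter condition can be tested in mod 2 cohomology.

If it holds, lift $(f_1,f_2)$ to the double cover $B'=(\widetilde N\times\widetilde N)/\mathbb Z_2$. The preimage of $\Delta$ in $B'$ has two components, one for each Nielsen class. So $MCC\le1$ if and only if the lift can be deformed off one of them. The fibre of each of these two problems is that of $\widetilde N-\{*\}\subset\widetilde N$. Hence Proposition 3.1 decides them, and $MCC\in\{0,1,2\}$ is determined. ∎

## 4. Roots and Diophantine equations

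The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) of Theorem 1.3 are obvious. Assume now that $N$ is not tame.

Let $D\subset N$ be a ball with centre $*$, and put $N_0=N-\mathring D$. Choose a base point on $\partial D$, and let $s_0\in\pi_{n-1}(N_0)$ be the class of $\partial D$. Orient $\widetilde N$, and let $\widetilde N_0$ be the preimage of $N_0$. The group
$$\Lambda=\pi_n(N,N_0)\cong H_n(\widetilde N,\widetilde N_0)$$
is free abelian on the oriented balls lying over $D$. An element $\alpha\in\pi_1(N)$ permutes these balls and multiplies by the orientation character $w(\alpha)=\pm1$. Let $\varepsilon:\Lambda\to\mathbb Z$ be the sum of the coefficients, and let $\partial:\Lambda\to\pi_{n-1}(N_0)$ be the boundary map. We arrange that $\varepsilon[D]=1$ and $\partial[D]=s_0$.

The next lemma takes the place of boundary values.

**Lemma 4.1.** *If $g:N_0\to N_0$ is based homotopic in $N$ to the inclusion, then $g_*(s_0)=\partial u_0$ for some $u_0\in\Lambda$ with $\varepsilon(u_0)=1$.*

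*Proof.* Extend the homotopy over $D$. We obtain a selfmap $g'$ of $(N,N_0)$ which extends $g$ and is based homotopic to $\mathrm{id}_N$. Put $u_0=g'_*[D]$. The map $g'$ induces the identity on $H_n(N;\mathbb Z^w)\cong H_n(N,N_0;\mathbb Z^w)\cong\mathbb Z$, and the natural map from $\Lambda$ to this group is $\varepsilon$. ∎

We will use the following theorem of Halperin and Lemaire ([HL], Theorems 1.1, 3.3 and 5.1; see also [FHT], §37).

> Let $N$ be closed and simply connected, and suppose that $H^*(N;\mathbb Q)$ is not generated by one element. Then the map of Lie algebras $\pi_*(\Omega N_0)\otimes\mathbb Q\to\mathfrak l:=\pi_*(\Omega N)\otimes\mathbb Q$ is onto. Its kernel $J$ is a free graded Lie algebra, and $J/[J,J]$ is a free $U\mathfrak l$-module with basis $s_0$.

If $\alpha\in\pi_k(N_0)$ has infinite order in $\pi_k(N)$, it follows that $s_0$ and $[s_0,\alpha]$ belong to a free generating set of $J$. Thus, for such $N$ and $\alpha$:

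**(4.2)** *The product $[s_0,[s_0,\alpha]]$ has infinite order. If $n$ is odd, so has $[s_0,s_0]$.*

**Lemma 4.3.** *Assume that $\widetilde N$ is not a closed rational homology sphere. Then $(u,v)\mapsto[\partial u,\partial v]$ embeds the symmetric square ($n$ odd) or the exterior square ($n$ even) of $\Lambda\otimes\mathbb Q$ into $\pi_{2n-3}(N_0)\otimes\mathbb Q$.*

*Proof.* It suffices to consider the span of finitely many balls $D_1,\dots,D_c\subset\widetilde N$. Enclose them in the interior of one ball $D'$, and put $N'=\widetilde N-\mathring D'$. Then
$$\widetilde N_0\subset\widetilde N-\textstyle\bigcup_i\mathring D_i\ \simeq\ N'\vee\partial D_2\vee\dots\vee\partial D_c.$$
The sum of the classes $\partial D_1,\dots,\partial D_c$ becomes the class $\sigma\in\pi_{n-1}(N')$ of $\partial D'$.

If $\widetilde N$ is noncompact, the Pontryagin–Thom map of a proper ray gives a map $N'\to S^{n-1}$ of degree $\pm1$ on $\sigma$. The claim then follows from Hilton's theorem on wedges of spheres [Hi].

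If $\widetilde N$ is closed, then $\sigma$ has infinite order. Otherwise there would be a map $S^n\to\widetilde N$ of nonzero degree, and $\widetilde N$ would be a rational homology sphere. If moreover $n$ is odd, then $H^*(\widetilde N;\mathbb Q)$ is not singly generated, so $[\sigma,\sigma]$ has infinite order by (4.2). The rational homotopy Lie algebra of a wedge is the free product of those of its summands ([FHT], §24). Hence the products of distinct elements among $\sigma,\partial D_2,\dots,\partial D_c$, together with their squares if $n$ is odd, are linearly independent. ∎

**Proposition 4.4.** *From finitely many integral quadratic forms $Q_l=\sum_{i,j=0}^r a^l_{ij}x_ix_j$ one can construct a finite complex $X$ and a map $f:X\to N$ with the following properties. We have $2\dim X+1\le5n-5$ and $\pi_1(X)\cong\pi_1(N)$, and:*

(i) *if the $Q_l$ have a common integral zero with $x_0=1$, then $f$ can be deformed into $N_0$;*

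(ii) *if $f$ can be deformed into $N_0$, then the $Q_l$ have a common integral zero with $x_0\ne0$, and even one with $x_0=1$ unless $N$ is exceptional;*

(iii) *$N^\#(f\circ\nu,*)=0$ for every map $\nu:M\to X$.*

*Proof.* In each of three cases we choose a space $Z_0$, a map $Z_0\to N_0$, and an additive operation $T$ on $\pi_{n-1}$.

- **(A)** $n$ is odd. Put $Z_0=\partial D$ and $Ts=s$.
- **(B)** $n$ is even and $\pi_1(N)\ne0$. Choose $\alpha\ne1$ in $\pi_1(N_0)$. Put $Z_0=\partial D\vee S^1$ and $Ts=\alpha\cdot s$.
- **(C)** $n$ is even and $\pi_1(N)=0$. By Poincaré duality and the rational Hurewicz theorem, there is an element $\alpha\in\pi_k(N)$ of infinite order with $2\le k\le n/2$. Since $k\le n-2$, we have $\pi_k(N_0)=\pi_k(N)$. Put $Z_0=\partial D\vee S^k$ and $Ts=[s,\alpha]$.

In (B) and (C) the extra sphere is mapped to $N_0$ by $\alpha$, and we denote its class by $\alpha$ as well. Let $Z=Z_0\cup D$. Then $(Z,Z_0)$ maps to $(N,N_0)$ and satisfies the hypothesis of Lemma 2.2.

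Form the wedge of $Z_0$ with $r$ spheres of dimension $n-1$, with classes $s_1,\dots,s_r$. Attach cells along
$$w_l=\sum_{i,j=0}^r a^l_{ij}\,[s_i,Ts_j].$$
In case (B), also attach cells along $2[s_0,s_i]$ for $i=1,\dots,r$. Call the result $X'$.

Consider the map on the wedge which is the identity on $Z_0$ and constant on the new spheres. It sends each attaching map to a multiple of $[s_0,Ts_0]$, which vanishes in $Z$. So it extends to $f':X'\to Z$. Let $X=N_0\cup_{Z_0}X'$, formed with a mapping cylinder. Define $f$ by the inclusion on $N_0$ and by $f'$ on $X'$.

The cells have dimension at most $2n-2$, or $2n+k-3$ in case (C). This gives the dimension bound, and the claim about $\pi_1$ is clear. Since $s_0$ and $Ts_0$ vanish in $Z$, Lemmas 2.2(ii) and 2.1 give (iii).

To prove (i), let $x$ be a common zero with $x_0=1$. Deform $f'$ relative to $Z_0$ until it maps the new spheres into $Z_0$ by $s_i\mapsto x_is_0$. Then $w_l$ goes to $Q_l(x)[s_0,Ts_0]=0$. In case (B), $2[s_0,s_i]$ goes to $2x_i[s_0,s_0]$, which is zero because $n-1$ is odd. By Lemma 2.2(i), $f'$ can be deformed into $Z_0$ relative to $Z_0$.

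To prove (ii), let $g:X\to N_0$ be homotopic to $f$ in $N$. We may take the homotopy to be based, since $\pi_1(N_0)=\pi_1(N)$. Every $s_i$ vanishes in $N$, so $g_*(s_i)=\partial u_i$ for some $u_i\in\Lambda$. By Lemma 4.1 we may assume that $\varepsilon(u_0)=1$. In (B) and (C) we also have $g_*(\alpha)=\alpha$, since $\pi_j(N_0)=\pi_j(N)$ for $j\le n-2$. Therefore
$$\sum_{i,j}a^l_{ij}\,[\partial u_i,T\partial u_j]=0\quad\text{for all }l.\tag{4.5}$$

*Case (A), $N$ not exceptional.* Lemma 4.3 applies, so $\sum a^l_{ij}u_iu_j=0$ in the symmetric square of $\Lambda\otimes\mathbb Q$. Applying $\varepsilon$, we see that $x_i=\varepsilon(u_i)$ is a common zero with $x_0=1$.

*Case (A), $N$ exceptional.* There are at least two balls over $D$, and $\varepsilon(u_0)=1$. So two balls $D_1,D_2$ have different coefficients in $u_0$. The Pontryagin–Thom map $\widetilde N_0\to S^{n-1}$ of an arc joining them takes $\partial u_i$ to $x_i\iota$, where $\iota$ is a generator and $x_i$ is the difference of the two coefficients of $u_i$. Now (4.5) gives $Q_l(x)[\iota,\iota]=0$. Since $n-1$ is even, $Q_l(x)=0$. Moreover $x_0\ne0$.

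*Case (B).* If $\widetilde N$ were a closed rational homology sphere, its Euler characteristic would be 2 and $N$ would be tame. So Lemma 4.3 applies. The additional cells give $u_0\wedge u_i=0$. Hence $u_i=x_iu_0$, where $x_i=\varepsilon(u_i)\in\mathbb Z$ and $x_0=1$. Now (4.5) says that $Q_l(x)\,u_0\wedge\alpha u_0=0$.

It remains to show that $\alpha u_0$ is not a multiple of $u_0$. If it were, applying $\varepsilon$ would give $\alpha u_0=w(\alpha)u_0$. The coefficients of $u_0$ would then be constant along the orbits of $\alpha$. So either $u_0=0$, or $\varepsilon(u_0)$ is divisible by the finite order of $\alpha$. Both contradict $\varepsilon(u_0)=1$.

*Case (C).* Here $u_i=x_i[D]$ with $x_0=1$. So (4.5) reads $Q_l(x)[s_0,[s_0,\alpha]]=0$, and $Q_l(x)=0$ by (4.2). ∎

*End of the proof of Theorem 1.3.* The construction above can be carried out simplicially by an algorithm. The attaching maps are assembled from finitely many fixed maps (compare [CKMVW]), and nullhomotopies which are known to exist can be found by search.

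Given $m\ge5n-5$, embed $X$ in $\mathbb R^m$ and let $M$ be the double of a regular neighbourhood. This is a smoothable closed $m$-manifold with $\pi_1(M)\cong\pi_1(X)$. Folding and retracting gives a map $\nu:M\to X$ with a right inverse. Hence $(f\circ\nu,*)$ is loose if and only if $f$ can be deformed into $N_0$. In any case $N^\#(f\circ\nu,*)=0$.

By introducing new unknowns for products, any polynomial system can be made quadratic without changing its solvability over $\mathbb Z$ or over $\mathbb Q$. Homogenize it with $x_0$. If $N$ is not exceptional, Proposition 4.4 now turns an algorithm for (iii) into an algorithm for Hilbert's tenth problem. This contradicts [Mat].

Let $N$ be exceptional, and let $p(z)$ be an integral polynomial with homogenization $\widehat p(a,b)$. Consider the system
$$\widehat p(a,b)=0,\qquad b=1+y_1^2+y_2^2+y_3^2+y_4^2.$$
If $p$ has a rational zero, this system has an integral solution, by the four squares theorem. If the system has a rational solution, then $b\ne0$ and $p(a/b)=0$. By parts (i) and (ii) of Proposition 4.4, the corresponding pair is loose if and only if $p$ has a rational zero. This is undecidable by [O]. The failure of the Wecken property needs only one polynomial without rational zeros. ∎

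## 5. The first nonstable dimension

In this section we prove Theorem 1.4. The unknowns will be attached to different Nielsen classes, and the equations will come from the intersection form of $M$.

Let $G=\mathbb Z^n$ act on $\mathbb R^n$ by translations. Let $P\subset\mathbb R^n$ be a union of $r$ orbits, and put $W=\mathbb R^n-P$. For a finite subset $S\subset G$ define
$$Y_S=\{(y_1,y_2)\in W\times W\mid y_1-y_2\notin G\setminus S\}.$$

The first projection $Y_S\to W$ is a fibre bundle. Its base and its fibre are complements of discrete sets in $\mathbb R^n$, hence equivalent to wedges of $(n-1)$-spheres. It has a section $y\mapsto(y,y+v(y))$, where $v$ is a short nowhere vanishing vector field. So the homotopy groups of the fibre inject into $\pi_*(Y_S)$. They map onto $\pi_*(W)$ under the second projection, and therefore $\pi_*(Y_S)\to\pi_*(W\times W)$ is onto.

The group $\pi_{n-1}(Y_S)$ has a basis $A_a,B_b,C_g$, where $a,b\in P$ and $g\in G\setminus S$. The coordinates of a class are the degrees of the maps to $\mathbb R^n-\{0\}$ given by $y_1-a$, $y_2-b$ and $y_1-y_2-g$. The spheres of the fibre represent the $B_b$ and the $\pm C_g$. By Hilton's theorem, the products $[C_g,B_b]$ and $[C_g,C_h]$, taken over all $g,b$ and all unordered pairs $g\ne h$, are linearly independent modulo the squares $[C_g,C_g]$.

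For small $\delta>0$ consider the two maps $S^{n-1}\times S^{n-1}\to Y_S$ given by
$$(\xi,\eta)\mapsto(a+\delta\xi,\ b+\delta^2\eta)\qquad\text{and}\qquad(\xi,\eta)\mapsto(a+\delta^2\xi,\ b+\delta\eta).$$
The Whitehead product of the two factors vanishes in each case. Hence $[A_a,B_b]=0$ if $a-b\notin G\setminus S$, while
$$[A_a+C_g,\,B_b]=0=[A_a,\,B_b+(-1)^nC_g]\qquad\text{if }a-b=g\in G\setminus S.\tag{5.1}$$

Let $M$ be a connected sum of copies of $S^{n-1}\times S^{n-1}$, indexed by a finite set $I$. It consists of a wedge of spheres $e_i,e_i'$ and a top cell attached along $\sum_i[e_i,e_i']$. Write $\langle\ ,\ \rangle$ for the standard inner product on $\mathbb Z^I$, and $[a]\in\pi_{n-1}(W)$ for the class of a small sphere around $a\in P$.

Let $\alpha_a,\beta_b\in\mathbb Z^I$ be vectors, almost all zero. Choose maps $h_1,h_2:M\to W$ with
$$h_{1*}e_i=\sum_a\alpha_a(i)[a],\quad h_{1*}e_i'=0,\qquad h_{2*}e_i=0,\quad h_{2*}e_i'=\sum_b\beta_b(i)[b].$$
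They exist because both prescriptions annihilate the attaching map. Consider the linear equations
$$\langle p_g,\beta_b\rangle+\langle\alpha_{b+g},q_g\rangle=\langle\alpha_{b+g},\beta_b\rangle\qquad\text{for all }b\in P,\tag{$L_g$}$$
in unknowns $p_g,q_g\in\mathbb Z^I$.

**Lemma 5.2.** (i) *If $(h_1,h_2)$ can be deformed into $Y_S$, then there are solutions of $(L_g)$, for all $g\notin S$, with $\langle p_g,q_{g'}\rangle=\pm\langle p_{g'},q_g\rangle$ whenever $g\ne g'$.*

(ii) *Suppose that all the $(L_g)$, $g\in G$, have solutions, almost all zero. Then $(h_1,h_2)$ can be deformed so that the wedge maps into $Y_\varnothing$ and the attaching map goes to a sum of products $\pm[C_g,C_{g'}]$.*

(iii) *If in addition $\langle p_g,q_{g'}\rangle=0$ for all $g,g'$, then $(h_1,h_2)$ can be deformed into $Y_\varnothing$.*

*Proof.* The maps from the wedge to $Y_S$ which are homotopic to $(h_1,h_2)$ in $W\times W$ are given by
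$$e_i\mapsto\sum_a\alpha_a(i)A_a+\sum_g p_g(i)C_g,\qquad e_i'\mapsto\sum_b\beta_b(i)B_b+(-1)^n\sum_g q_g(i)C_g,$$
where $p_g,q_g$ are arbitrary vectors, almost all zero. For $a=b+g$ with $g\notin S$, the relations (5.1) give
$$[A_a,B_b]=-[C_g,B_b],\qquad(-1)^n[A_a,C_g]=[C_g,B_b].$$
So the attaching map goes to
$$\sum_{g,b}\Big(\langle p_g,\beta_b\rangle+\langle\alpha_{b+g},q_g\rangle-\langle\alpha_{b+g},\beta_b\rangle\Big)[C_g,B_b]\ +\ (-1)^n\sum_{g,g'}\langle p_g,q_{g'}\rangle[C_g,C_{g'}].$$
Now (i) follows from the linear independence noted above, (ii) is immediate, and (iii) follows from Lemma 2.2(i). ∎

**Proposition 5.3.** *Given $\mathcal E$ and $k$, one can choose $I$, $r$ and the $\beta_b$ independently of $t$, and the $\alpha_a$ computably in $t$, so that:*

(i) *the hypothesis of* 5.2(ii) *holds for all $t$;*

(ii) *the hypothesis of* 5.2(iii) *holds if $t\in\mathcal E$;*

(iii) *the conclusion of* 5.2(i)*, for some $S$ with fewer than $k$ elements, implies that $t\in\mathcal E$.*

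*Proof.* By [Mat], there is a polynomial equation with parameter $t$ which has an integral solution precisely for $t\in\mathcal E$. Rewrite it as a system in unknowns $z_v$, each of whose equations has one of the four forms on the left below, with distinct indices. The parameter $t$ occurs only as one of the constants $c$. Give each equation $h$ two unknowns $\xi_h,\eta_h$ of its own, and replace it as shown.

| equation $h$ | replacement |
|---|---|
| $z_u+z_v=z_w$ | $z_u=\xi_h,\quad z_v=\eta_h,\quad z_w=\xi_h+\eta_h$ |
| $z_uz_v=z_w$ | $z_u=\xi_h,\quad z_v\xi_h=\eta_h,\quad z_w=\eta_h$ |
| $z_u=z_v$ | $z_u=\xi_h,\quad z_v=\xi_h$ |
| $z_u=c$ | $z_u=c$ |

For each variable $v$ and each equation $h$ we now have a single condition
$$(1,\ z_v)\,R_{vh}\,(1,\ \xi_h,\ \eta_h)^{\mathsf T}=0,\tag{5.4}$$
where $R_{vh}$ is an integral $2\times3$ matrix, possibly zero.

Take $k$ disjoint copies of this system. Identify the set $V$ of all their variables $v$ and equations $h$ with a subset of $G$. Put $I=V\times\{0,1,2,3,4\}$ and $I_g=\{g\}\times\{0,\dots,4\}$. Define an $I\times I$ matrix $R$ as follows.

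- Its diagonal entry $\rho_i$ at $i=(g,j)$ is $1$ for $j\le3$ and $-1$ for $j=4$.
- Its block with rows $(v,0),(v,1)$ and columns $(h,0),(h,1),(h,2)$ is $R_{vh}$.
- All other entries vanish.

The matrix $R$ is triangular, so it is invertible over $\mathbb Z$. Let $\epsilon_i$ be the standard basis of $\mathbb Z^I$, and let $\lambda_i$ be the $i$-th row of $R^{-1}$. Then $\langle\lambda_i,\epsilon_i\rangle=\rho_i$.

Let $P$ consist of $r=6\,\#V$ orbits: one for each $i\in I$, and one more for each $g\in V$. In each orbit choose a point $b$, and put
$$(\alpha_{b+g},\beta_b)=\begin{cases}(\lambda_i,\ \epsilon_i)&\text{in the orbit of }i\in I_g,\\(\lambda_{(g,0)},\,-\epsilon_{(g,0)})&\text{in the orbit of a variable }g,\\(-\lambda_{(g,0)},\ \epsilon_{(g,0)})&\text{in the orbit of an equation }g.\end{cases}$$
All other $\alpha_a$ and $\beta_b$ are zero.

We solve $(L_g)$. For $i\notin I_g$, the orbit of $i$ imposes $\langle p_g,\epsilon_i\rangle=0=\langle\lambda_i,q_g\rangle$. So for $g\notin V$ the only solution is zero. For $g\in V$ we can write
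$$p_g=\sum_{i\in I_g}\psi_i\epsilon_i,\qquad q_g=R\sum_{i\in I_g}\varphi_i\epsilon_i.$$
The orbit of $i\in I_g$ imposes $\psi_i+\varphi_i=\rho_i$. Given this, the orbit of $g$ imposes $\psi_{(g,0)}=1$ if $g$ is a variable, and $\varphi_{(g,0)}=1$ if $g$ is an equation. There are no further conditions. This proves (i).

For $g,g'\in V$ we have
$$\langle p_g,q_{g'}\rangle=\sum_{i\in I_g,\ i'\in I_{g'}}\psi_iR_{ii'}\varphi_{i'}.$$
If $g\ne g'$, this vanishes unless $g=v$ is a variable and $g'=h$ is an equation. In that case it is the left side of (5.4), with
$$z_v=\psi_{(v,1)},\qquad\xi_h=\varphi_{(h,1)},\qquad\eta_h=\varphi_{(h,2)}.$$
If $S$ has fewer than $k$ elements, it misses one copy of the system. The conclusion of 5.2(i) then solves (5.4) for that copy. This proves (iii).

If $t\in\mathcal E$, use a solution of (5.4) in all copies. Then $\langle p_g,q_{g'}\rangle=0$ for $g\ne g'$. The coordinates with $j=3,4$ are still free. Setting $\psi_{(g,3)}=\psi_{(g,4)}=c_g$, we get
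$$\langle p_g,q_g\rangle=\sum_{j\le2}\psi_{(g,j)}\big(1-\psi_{(g,j)}\big)+c_g(1-c_g)+c_g(1+c_g).$$
The sum over $j\le 2$ is even, and the last two terms add up to $2c_g$. A suitable choice of $c_g$ therefore gives $\langle p_g,q_g\rangle=0$. This proves (ii). ∎

*Proof of Theorem 1.4.* Remove small open round balls of equal radius around the points of $P$, and call the rest $W_0$. To each of the $r$ boundary spheres of $W_0/G$, glue a copy of the flat torus $T^n$ minus such a ball, by a translation. The result $N$ is a connected sum of $r+1$ tori. We have $W_0\subset\widetilde N$ and $G\subset\pi_1(N)$.

There is a continuous $G$-equivariant injection $\mu:\widetilde N\to W$ which is the identity on $W_0$. Indeed, $\widetilde N$ is a tree of copies of $\mathbb R^n$ minus round balls, glued by translations. Map each piece adjacent to $W_0$ by its gluing translation, followed by inversion in the common boundary sphere. It lands in the corresponding ball and avoids the centre. Its other boundary spheres bound disjoint balls which also avoid the centre. Fill these in the same way, and continue along the tree. Doing this for one ball in each $G$-orbit and translating gives $\mu$.

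Choose an equivariant embedding $\kappa:W\to W_0\subset\widetilde N$ which is homotopic in $W$ to the identity. Let $h_1,h_2$ be given by Proposition 5.3, and let $f_{1,t}$ and $f_2$ be the projections of $\kappa h_1$ and $\kappa h_2$ to $N$. As in §4, these maps can be produced simplicially by an algorithm, and $f_2$ does not depend on $t$. Note that $\kappa\times\kappa$ induces a map
$$(W\times W,\,Y_\varnothing)\to(N\times N,\,N\times N-\Delta).$$

The classes $C_g$ vanish in $W\times W$. So 5.3(i), 5.2(ii), 2.2(ii) and 2.1 show that $N^\#(f_{1,t},f_2)=0$ for all $t$. If $t\in\mathcal E$, the pair is loose by 5.3(ii) and 5.2(iii).

Conversely, suppose that the pair is homotopic to a pair $(f_1',f_2')$ whose coincidence set has fewer than $k$ path components. Lift the homotopy to $\widetilde N\times\widetilde N$, starting at $(\kappa h_1,\kappa h_2)$ and ending at $(\tilde f_1',\tilde f_2')$. The sets $\{\tilde f_1'=\gamma\tilde f_2'\}$, $\gamma\in\pi_1(N)$, are disjoint unions of path components of the coincidence set. Hence the set $S$ of those $\gamma\in G$ for which they are nonempty has fewer than $k$ elements. Composing with $\mu\times\mu$ shows that $(h_1,h_2)$ can be deformed into $Y_S$. By 5.2(i) and 5.3(iii), $t\in\mathcal E$.

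This settles the case $m=2n-2$. For larger $m$, compose both maps with the projection $M\times S^{m-2n+2}\to M$. Loose pairs remain loose, and Lemma 2.1 still gives $N^\#=0$. The preceding paragraph applies as well, if we restrict the resulting deformation to $M\times\{\text{point}\}$. ∎
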